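\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bdd}{\mathrm{bdd}}
\newcommand{\wcl}{\mathrm{wcl}}
\newcommand{\e}{\epsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\title[Scattered Interpretable Hilbert Spaces]{A Short Proof of the Structure Theorem for Scattered Interpretable Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chevalier and Hrushovski proved that a piecewise interpretable Hilbert space generated by a \emph{scattered} set is an orthogonal sum of subspaces generated by \emph{asymptotically free} types. We derive their theorem from three short lemmas of Hilbert space geometry, valid for any group of unitary operators. No stability theory is needed, and the one-basedness property on which the original proof rests comes out as a corollary.
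\end{abstract}

\maketitle

\tableofcontents

In this paper, we give a new proof of the main theorem of Chevalier and Hrushovski \cite[Theorem 2.16]{CH}. It concerns a Hilbert space $\mathcal{H}$ built from imaginary sorts of a theory $T$, in classical or continuous logic. A type-definable set of vectors is \emph{scattered} if its weak closure is locally compact for the norm. It is \emph{asymptotically free} if each of its elements $a$ is orthogonal to all of its elements outside the bounded closure of $a$. The result is Theorem \ref{thm:main} below:

\medskip
\begin{quote}
\emph{The subspace of $\mathcal{H}$ generated by a scattered type-definable set splits as an orthogonal sum of subspaces, each generated by one asymptotically free complete type. The same types give the splitting in every model of $T$.}
\end{quote}
\medskip

The proof in \cite{CH} first shows that the weak closure is type-definable and describes it by means of Morley sequences and local forking. Von Neumann's theorem on alternating projections then shows that projections onto boundedly closed sets commute. This one-basedness property is used to prove that a certain order on the weak closure has compact initial segments and is well-founded, and the summands are constructed along a transfinite enumeration of types. Chevalier \cite{Che} later interpreted these steps in terms of canonical bases and ranks. We know of no other proof.

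Our argument uses only the action of the automorphism group $G$. Write $u\prec w$ if $u$ is shorter than $w$ and lies in the weak closure of the orbit $Gw$. In that case a non-precompact part of $Gw$ lies at distance about $(\|w\|^2-\|u\|^2)^{1/2}$ from $u$. Since the order depends only on orbits, we can thin out any infinite descending chain and move its terms by $G$ until it converges, and local compactness fails at the limit. So there is no such chain. If $w$ is minimal among the vectors not killed by an invariant projection $P$, then $Pw$ is asymptotically free, and Zorn's lemma does the rest.

The plan of finding a well-founded order on the weak closure and projecting away what lies below a vector is due to \cite{CH}. So is the idea of contradicting local compactness at the limit of a descending chain \cite[Lemma 2.13]{CH}. What is new here is to order orbits, and to obtain the limit by conjugation rather than from one-basedness. Weak limit points of orbits were used by Lieberman \cite{Lie} and by Tsankov \cite{Tsa}, whose classification of the representations of oligomorphic groups is generalised by \cite{CH}. Extracting one summand at a time by a minimality argument is also a familiar method; see \cite{Ols} and \cite{BJJ}.

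\medskip
\begin{center}
\emph{Structure of the Paper}
\end{center}
\medskip

Section \ref{sec:setting} recalls the definitions and moves the hypothesis to a monster model. The core of the proof is Section \ref{sec:orbits}, which contains no model theory and can be read first. In Section \ref{sec:types} we deduce the structure theorem and one-basedness. Two points in the wording of \cite{CH} admit a stricter reading than the one proved there or here; Section \ref{sec:examples} shows that the theorem is false under either stricter reading.

\medskip
\noindent\textbf{Convention:} We write $[X]$ for the closed linear span of $X$, $\wcl(X)$ for its weak closure, and $B(u,r)$ for an open ball. Topological terms refer to the norm unless we say `weak'. A set is \emph{precompact} if its closure is compact.

\section{Interpretable Hilbert Spaces and Their Automorphisms}\label{sec:setting}

\emph{In this section, we fix the setting of \cite{CH} and list the facts from continuous logic that we need.}

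\subsection{Basic definitions}

Let $T$ be a complete theory. A \emph{piecewise interpretable Hilbert space} $\mathcal{H}$ in $T$ assigns to each model $M$ a Hilbert space $H(M)$. This space is a direct limit of imaginary sorts of $M$, called \emph{pieces}, and the inner product between any two pieces is definable without parameters. As in \cite[Section 2.1]{CH}, we count the pieces among the sorts of $T$ and identify them isometrically with subsets of $H(M)$. Thus vectors are elements of $M$, and $\Aut(M)$ acts on $H(M)$ by linear isometries. If $M'$ is an elementary extension of $M$, then $H(M)$ is a closed subspace of $H(M')$.

A \emph{type-definable set in $\mathcal{H}$} is given by a partial type $p$ without parameters in a single piece. Its set of realisations $p(M)$ is closed and bounded in $H(M)$.

\begin{definition}[{\cite[2.5, 2.9]{CH}}]\label{def:main}
Let $p$ be a type-definable set in $\mathcal{H}$.
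\begin{enumerate}
\item $p$ is scattered if $\wcl(p(M))$ is locally compact for some $\omega$-saturated $M\models T$.
\item $p$ is asymptotically free if the set $\{x\in p(M) \mid |\langle x,y\rangle|\geq\e\}$ is compact for all $M\models T$, $y\in p(M)$ and $\e>0$.
\end{enumerate}
\end{definition}

\subsection{The monster model}\label{sec:monster}

Fix a sufficiently saturated and strongly homogeneous $\Mm\models T$, and put $H=H(\Mm)$ and $G=\Aut(\Mm)$. As usual, all other models are small elementary submodels of $\Mm$.\footnote{The types that we construct also work in any larger monster model. Orthogonality, asymptotic freedom and membership in a closed span are witnessed or refuted by countable tuples, and $\Mm$ realises the types of all of these.} We use the following standard facts, for which see \cite[Sections 7 and 10]{BBHU}.
\begin{itemize}
\item The orbit $Gv$ of a vector is the set of realisations of $\tp(v)$.
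\item If $A$ is small and the orbit of $x$ under $\Aut(\Mm/A)$ is precompact, then $x$ belongs to the bounded closure $\bdd(A)$.
\item Every model $N$ satisfies $\bdd(N)=N$.
\end{itemize}

Following \cite[Definition 1.5]{CH}, the \emph{$\bigwedge$-interpretable subspace generated by $p$} is the closed span $H_p=[p(\Mm)]$. We use the term in this sense only. The value of this subspace in a model $N$ is
\[
H_p(N)=H_p\cap H(N).
\]
It always contains $[p(N)]$, and the two are equal when $N$ is $\omega$-saturated. Indeed, any $y\in H_p(N)$ lies in $[C]$ for some countable $C\subseteq p(\Mm)$, and such an $N$ realises $\tp(C/y)$.

\begin{lemma}\label{lem:monster}
If $p$ is scattered, then $\wcl(p(\Mm))$ is locally compact.
\end{lemma}

\begin{proof}
Recall that each point $z$ in the weak closure of a bounded set $X$ is the weak limit of a sequence in $X$. To see this, choose $x_n\in X$ with $|\langle x_n-z,y\rangle|<1/n$ for $y=z,x_1,\ldots,x_{n-1}$. The bounded sequence $(x_n-z)$ lies in the closed span of the test vectors, so it tends weakly to $0$.

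Suppose that $W=\wcl(p(\Mm))$ is not locally compact at $u$. For each $k\geq1$, take a sequence in $W\cap B(u,1/k)$ with no convergent subsequence. These countably many vectors lie in $\wcl(C)$ for some countable $C\subseteq p(\Mm)$. Any $\omega$-saturated $M$ realises $\tp(C)$, so $gC\subseteq p(M)$ for some $g\in G$. Then $\wcl(p(M))$ contains $g\,\wcl(C)$, so it is not locally compact at $gu$.
\end{proof}

\section{Decomposition of Scattered Hilbert Spaces}

\emph{In this section, we decompose a Hilbert space under the action of an arbitrary group (Theorem \ref{thm:group}). The structure theorem (Theorem \ref{thm:main}) is the case of $\Aut(\Mm)$.}

\subsection{Weak closures of orbits}\label{sec:orbits}

\emph{In Section \ref{sec:orbits} only, $H$ is any real or complex Hilbert space and $G$ is any group acting on $H$ by linear isometries. The conjugates of $v$ are the elements of $Gv$.}

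\begin{definition}\label{def:free}
A vector $v$ is asymptotically free if the set $\{x\in Gv\mid |\langle x,y\rangle|\geq\e\}$ is precompact for all $y\in H$ and $\e>0$.
\end{definition}

It would be equivalent to test only $y\in Gv$, as in Definition \ref{def:main}: one can project $y$ to $[Gv]$ and approximate the result by a finite linear combination of conjugates of $v$.

\begin{definition}
We write $u\prec w$ if $u\in\wcl(Gw)$ and $\|u\|<\|w\|$.
\end{definition}

The set $\wcl(Gw)$ is $G$-invariant and weakly closed. Hence $\prec$ is transitive, and $u\prec w$ remains true when either vector is replaced by a conjugate.

\begin{lemma}\label{lem:ball}
Let $u\prec w$ and $r>0$, with $\|w\|^2-\|u\|^2<r^2$. Then $Gw\cap B(u,r)$ is not precompact. In particular, it is nonempty.
\end{lemma}

\begin{proof}
On $Gw$, the function $\|x-u\|^2$ agrees with the weakly continuous function
\[
\ell(x)=\|w\|^2-2\,\mathrm{Re}\langle x,u\rangle+\|u\|^2 .
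\]
So $Y=Gw\cap B(u,r)$ is the intersection of $Gw$ with the weakly open set $\{\ell<r^2\}$. This open set contains $u$, because $\ell(u)=\|w\|^2-\|u\|^2$. Therefore $u\in\wcl(Y)$. If the norm closure of $Y$ were compact, it would be weakly closed and would contain $u$. But all its elements have norm $\|w\|>\|u\|$.
\end{proof}

\begin{lemma}\label{lem:chain}
A closed, locally compact, $G$-invariant set $W\subseteq H$ contains no infinite chain $w_0\succ w_1\succ\cdots$.
\end{lemma}

\begin{proof}
Suppose that it does. The numbers $\|w_n\|^2$ decrease, so they converge. By transitivity, we can pass to a subsequence with
\[
\|w_n\|^2-\|w_{n+1}\|^2<4^{-n}\quad\text{for all }n.
\]
By Lemma \ref{lem:ball}, some conjugate of $w_n$ is within $2^{-n}$ of $w_{n+1}$. Equivalently, some conjugate of $w_{n+1}$ is within $2^{-n}$ of $w_n$. Replacing $w_1,w_2,\ldots$ in turn by conjugates, we may assume that $\|w_n-w_{n+1}\|<2^{-n}$ for all $n$. Then $(w_n)$ converges to some $z\in W$.

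Every neighbourhood of $z$ in $W$ contains $Gw_n\cap B(w_{n+1},2^{-n})$ for large $n$. By Lemma \ref{lem:ball} this set is not precompact, so $W$ is not locally compact at $z$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $P$ be an orthogonal projection commuting with $G$, and let $w\in H$. If $Pu=0$ for all $u\prec w$, then $Pw$ is asymptotically free.
\end{lemma}

\begin{proof}
Let $g_n\in G$ satisfy $|\langle g_nPw,y\rangle|\geq\e>0$ for all $n$. We must show that $(g_nPw)$ has a convergent subsequence. Passing to a subsequence, we may assume that $g_nw$ tends weakly to some $u\in\wcl(Gw)$. Then $|\langle Pu,y\rangle|\geq\e$, so $Pu\neq0$, and the hypothesis gives $\|u\|\geq\|w\|$. Hence
\[
\lim_n\|g_nw-u\|^2=\|w\|^2-\|u\|^2\leq0 ,
\]
and $g_nPw=Pg_nw$ converges to $Pu$.
\end{proof}

\begin{theorem}\label{thm:group}
Let $(X_i)_{i\in I}$ be $G$-invariant subsets of $H$ with locally compact weak closures, and let $K=[\bigcup_iX_i]$. Then there are asymptotically free vectors $(v_\alpha)_{\alpha<\kappa}$ such that $K$ is the orthogonal sum of the spaces $[Gv_\alpha]$.
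\end{theorem}

\begin{proof}
By Zorn's lemma, take a maximal family of nonzero asymptotically free vectors $v_\alpha\in K$ for which the spaces $[Gv_\alpha]$ are pairwise orthogonal. Let $V$ be the orthogonal complement of their sum in $K$. It is $G$-invariant, so the orthogonal projection $P$ onto $V$ commutes with $G$.

Suppose that $V\neq0$. Then $P$ does not vanish on some $W=\wcl(X_i)$. By Lemma \ref{lem:chain}, the set $\{w\in W\mid Pw\neq0\}$ has a $\prec$-minimal element $w$. Every $u\prec w$ lies in $W$ and therefore satisfies $Pu=0$. By Lemma \ref{lem:minimal}, $Pw$ is a nonzero asymptotically free vector in $V$. This contradicts maximality.
\end{proof}

\noindent\textbf{Remark:} Theorem \ref{thm:group} strengthens \cite[Proposition 4.11]{CH}, which treats cyclic representations of arbitrary groups. The conclusion there is that a conjugate of $v_\alpha$ not orthogonal to $v_\alpha$ has a precompact orbit under the stabiliser of $v_\alpha$.

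\subsection{Decomposition into $\bigwedge$-interpretable subspaces}\label{sec:types}

\emph{We return to $H=H(\Mm)$ and $G=\Aut(\Mm)$.}

\medskip

Let $A=\bdd(A)$ be small. Linear combinations and limits of vectors in $A$ are fixed by $\Aut(\Mm/A)$, so $A\cap H$ is a closed subspace. We write $P_A$ for the orthogonal projection onto it.

\begin{lemma}\label{lem:support}
Let $X$ be a set of asymptotically free vectors and let $A=\bdd(A)$ be small. For $x\in X$, we have $P_Ax=x$ if $x\in A$, and $P_Ax=0$ otherwise. Consequently $[X]\cap A=[X\cap A]$.
\end{lemma}

\begin{proof}
If $P_Ax\neq0$, take $y\in A\cap H$ with $\e=|\langle x,y\rangle|>0$. The orbit of $x$ under $\Aut(\Mm/A)$ lies in the precompact set $\{x'\in Gx\mid|\langle x',y\rangle|\geq\e\}$. So $x\in\bdd(A)=A$, which proves the first assertion. It follows that $[X]\cap A\subseteq P_A[X]\subseteq[X\cap A]$, and the reverse inclusion is clear.
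\end{proof}

\begin{theorem}[{\cite[Theorem 2.16]{CH}}]\label{thm:main}
Let $p$ be a scattered type-definable set in a piecewise interpretable Hilbert space $\mathcal{H}$. There are asymptotically free complete types $(q_\alpha)_{\alpha<\kappa}$ in $\mathcal{H}$ such that $H_p$ is the orthogonal sum of the $\bigwedge$-interpretable subspaces $H_{q_\alpha}$.

Moreover, for every $N\models T$, the space $H_p(N)$ is the orthogonal sum of the spaces $H_{q_\alpha}(N)$, and $H_{q_\alpha}(N)=[q_\alpha(N)]$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:monster}, Theorem \ref{thm:group} applies to the set $p(\Mm)$. It gives asymptotically free vectors $v_\alpha$ with $H_p=\bigoplus_\alpha[Gv_\alpha]$. Put $q_\alpha=\tp(v_\alpha)$, so that $q_\alpha(\Mm)=Gv_\alpha$ and $H_{q_\alpha}=[Gv_\alpha]$. For this type, the sets in Definition \ref{def:main}(2) are closed and precompact, so $q_\alpha$ is asymptotically free.

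Now apply Lemma \ref{lem:support} with $A=N$, first to each $Gv_\alpha$ and then to their union. We obtain $H_{q_\alpha}(N)=[q_\alpha(N)]$ and $H_p(N)=[\bigcup_\alpha q_\alpha(N)]$.
\end{proof}

Since Theorem \ref{thm:group} allows any family $(X_i)$, the same proof decomposes the subspace generated by any family of scattered type-definable sets. This is \cite[Corollary 2.17]{CH}.

We also recover one-basedness. That it can be read off from asymptotic freedom was observed in \cite[Section 3]{Che}.

\begin{corollary}[{\cite[Theorem 2.11]{CH}}]
Let $p$ be scattered and let $A,B$ be small $\bdd$-closed sets. Then $P_AP_B=P_{A\cap B}$ on $H_p$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:support}, both sides fix a realisation of $q_\alpha$ if it lies in $A\cap B$, and send it to $0$ otherwise. These realisations generate $H_p$.
\end{proof}

\subsection{Two counterexamples concerning the statement}\label{sec:examples}

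\emph{These examples explain the conventions of Section \ref{sec:monster}. They play no part in the proof. Vectors named $e$, $e_x$, $e_s$ are orthonormal.}

\medskip

1. In \cite{CH}, the notation $H_p(N)$ is introduced for $[p(N)]$. For an arbitrary model $N$, the argument there shows that this span is contained in $\bigoplus_\alpha[q_\alpha(N)]$. Theorem \ref{thm:main} gives this inclusion and identifies the sum as $H_p\cap H(N)$. Equality with $[p(N)]$ can fail for every choice of types.

Let $T$ be the theory of an infinite set with infinitely many distinct constants, and let $\mathcal{H}$ be generated by the vectors $e+e_x$. Let $p$ consist of the vectors $e+e_x$ for which $x$ is not a constant. Its weak closure is the discrete set $p(\Mm)\cup\{e\}$, so $p$ is scattered. If $N$ has exactly one element $a$ besides the constants, then $[p(N)]$ is the line through $e+e_a$. No nonzero vector on this line is asymptotically free. The space that does decompose is $H_p\cap H(N)=\Rr e\oplus\Rr e_a$.

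\medskip

2. In \cite[Definition 1.5]{CH}, a $\bigwedge$-interpretable subspace is also described as meeting each piece in a type-definable set. The proof there does not check this for the summands, and it cannot be required of them, even when $H_p=H$.

Consider the countable tree, properly coloured black and white, in which each black vertex has infinitely many neighbours of degree $n$ for every finite $n\geq2$, and no other neighbours. Its automorphism group is transitive on black vertices, and the stabiliser of a black vertex $x$ has no finite orbit on vertices other than $\{x\}$. Let $T$ be its theory. Send a black vertex $x$ to $e_x$, a white vertex $s$ of finite degree $n$ to $n^{-1/2}\sum_{x\text{ adjacent to }s}e_x$, and a white vertex $s\in\Mm$ of infinite degree to $e_s$. The inner product is a uniform limit of first-order definable functions, so this defines an interpretable Hilbert space.

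The vertices of infinite degree form a type-definable orthonormal basis $p$ of $H$, so $p$ is scattered. For black $x$ we have $\bdd(x)\cap H=\Rr e_x$. By Lemma \ref{lem:support}, any decomposition as in Theorem \ref{thm:main} has a type $q_\alpha$ realised by a nonzero multiple of $e_x$. Then $H_{q_\alpha}$ is the closed span of the black vertices. It contains all white vertices of finite degree and none of infinite degree. By compactness, its intersection with the sort of vertices is not type-definable.

\begin{thebibliography}{BBHU}

\bibitem[BJJ]{BJJ}
R.~Barritault, C.~Jahel and M.~Joseph,
\emph{Unitary representations of the isometry groups of Urysohn spaces},
arXiv:2410.01725 (2024).

\bibitem[BBHU]{BBHU}
I.~Ben Yaacov, A.~Berenstein, C.~W. Henson and A.~Usvyatsov,
\emph{Model theory for metric structures},
in Model Theory with Applications to Algebra and Analysis, Vol.~2, London Math. Soc. Lecture Note Ser. 350, Cambridge University Press, 2008, 315--427.

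\bibitem[Che]{Che}
A.~Chevalier,
\emph{Model theory of scattered piecewise interpretable Hilbert spaces},
arXiv:2209.05322 (2022).

\bibitem[CH]{CH}
A.~Chevalier and E.~Hrushovski,
\emph{Piecewise interpretable Hilbert spaces},
arXiv:2110.05142 (2021).

\bibitem[Lie]{Lie}
A.~Lieberman,
\emph{The structure of certain unitary representations of infinite symmetric groups},
Trans. Amer. Math. Soc. 164 (1972), 189--198.

\bibitem[Ols]{Ols}
G.~I. Olshanski,
\emph{Unitary representations of the infinite symmetric group: a semigroup approach},
in Representations of Lie Groups and Lie Algebras, Akad\'emiai Kiad\'o, Budapest, 1985, 181--197.

\bibitem[Tsa]{Tsa}
T.~Tsankov,
\emph{Unitary representations of oligomorphic groups},
Geom. Funct. Anal. 22 (2012), 528--555.

\end{thebibliography}

\end{document}
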